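\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathsf{X}}

\title{On the Size of DNF Formulas with Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X(n,m,r)$ denote the largest number of terms that may be needed in a
disjunctive normal form (DNF) after $r$ satisfying assignments, called
exceptions, are removed from an $m$-term DNF in $n$ variables. Updating each
term separately gives $\X(n,m,r)\le mnr$.

A question that goes back to Board and Pitt (1992), and was studied by Mubayi,
Tur\'an, and Zhao (2006), asks whether DNFs are strongly polynomially closed
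under exception lists. This would mean that, up to an additive polynomial, the
cost of an exception grows only polylogarithmically with $m$. The question is
answered here in the negative, by an explicit construction. It is also shown
that $\X(n,m,r)\ge (mr)^{1-o(1)}$ whenever $mr\to\infty$ and $\log(mr)=o(n)$.

For $m=n^\mu$ and $r=n^\rho$, with $\mu>0$ and $\rho\ge0$ fixed, the bound $mnr$
is shown to be tight up to a factor $n^{o(1)}$ if and only if $\rho$ is an
integer. For every other $\rho$, a polynomial-time updating algorithm is
presented which saves a fixed power of $n$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We write $\B=\{0,1\}$ and $[k]=\{1,2,\ldots,k\}$, and $\log$ stands for the
logarithm to base~$2$. A word $\tau\in\{0,1,*\}^n$ is identified with the
\emph{subcube} of all $x\in\B^n$ that agree with $\tau$ wherever $\tau$ is
not~$*$. Subcubes are the sets of satisfying assignments of terms
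(conjunctions of literals). For $S\subseteq\B^n$, let $\D(S)$ be the smallest
number of subcubes whose union is $S$; this is the number of terms in a shortest
disjunctive normal form (DNF) for $S$.

Suppose that a DNF for $S$ is found to be wrong on a list $A\subseteq S$ of
\emph{exceptions}, and has to be replaced by a DNF for $S\setminus A$. The
\emph{DNF exception problem} concerns the growth of
\[
\X(n,m,r)=\max\bigl\{\D(S\setminus A)\,:\,
A\subseteq S\subseteq\B^n,\ \D(S)\le m,\ |A|\le r\bigr\},
\]
where $n$, $m$, and $r$ are positive integers. This function is nondecreasing in
each argument (for $n$, append a $0$ to all words). Removing the exceptions from
each term separately yields
\begin{equation}
\label{eq:product}
\X(n,m,r)\le mnr .
\end{equation}

The problem arose in learning theory. Blumer, Ehrenfeucht, Haussler, and
Warmuth~\cite{BEHW} showed that an algorithm which finds short consistent
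hypotheses (an Occam algorithm) is a PAC learner. Board and Pitt~\cite{BP} proved
a converse for the representation classes that are \emph{strongly polynomially
closed under exception lists}. In such a class, a representation of size $s$ can
be updated in polynomial time, for any $r$ exceptions, to one of size at most
\[
p_1(n,s,\log r)+p_2(n,\log s,\log r)\cdot r ,
\]
where $p_1$ and $p_2$ are fixed polynomials. Closure under exceptions is also used
in learning from erroneous membership queries~\cite{AKST}.

Circuits, decision lists, and decision trees have this property, since an
exception costs them $O(n)$ gates, literals, or nodes. In a DNF, however, a single
exception may lie in many terms. Whether DNFs have the property is a question that
goes back to~\cite{BP} and is the subject of~\cite{MTZ}. The number of terms and
the length of a DNF differ by a factor polynomial in $n$, so a positive answer
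would imply, for some polynomials $p_1$ and $p_2$, that
\begin{equation}
\label{eq:strong}
\X(n,m,r)\le p_1(n,m,\log r)+p_2(n,\log m,\log r)\cdot r .
\end{equation}

\subsection{Summary of results}
\label{sec:summary}

We show that~(\ref{eq:strong}) is false. It remains false if the coefficient of
$r$ is allowed an additional factor $m^{1-\varepsilon}$, for any fixed
$\varepsilon>0$ (Theorem~\ref{thm:closure}). More generally, whenever $mr$ is
superpolynomial and subexponential in $n$, we obtain
\[
\X(n,m,r)=(mr)^{1+o(1)}
\]
(Theorem~\ref{thm:general}).

When both $m$ and $r$ are polynomial in $n$, the factor $n$ in~(\ref{eq:product})
matters too. Table~\ref{tab:summary} lists our bounds for this range
(Theorem~\ref{thm:polynomial}). They show that the exponent in~(\ref{eq:product})
is the right one exactly when $r$ is, up to a factor $n^{o(1)}$, an integer power
of $n$. For example, take $m=n$ and ignore factors $n^{o(1)}$. One exception can
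multiply the number of terms by $n$, and $n$ exceptions can multiply it by $n^2$,
as~(\ref{eq:product}) allows. Yet for $n^{2/3}$ exceptions the worst possible
factor is $n^{4/3}$, rather than $n^{5/3}$.

\begin{table}[hbt]
\caption{Bounds on $\log_n\bigl(\X(n,m,r)/m\bigr)$, up to $o(1)$, for $m=n^\mu$
and $r=n^\rho$ with $\mu\ge1/3$. The bound~(\ref{eq:product}) corresponds to
$1+\rho$.}
\label{tab:summary}
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c||c|c|}
\hline
\textrm{Range} & \textrm{Lower bound} & \textrm{Upper bound}\\
\hline\hline
\rho=0,1,2,\ldots & \multicolumn{2}{c|}{1+\rho}\\
\hline
0<\rho<2/3 & \max\{1,2\rho\} & 1+\rho/2\\
\hline
2/3\le\rho<1 & \multicolumn{2}{c|}{2\rho}\\
\hline
j-1<\rho<j\quad(j=2,3,\ldots) & \max\{j,\ \rho+\rho/j\} &
1+\rho-\min\bigl\{\frac{\rho+1-j}{j+1},\frac{j-\rho}{j^2}\bigr\}\\
\hline
\end{array}
\]
\end{table}

The closest earlier work is that of Mubayi, Tur\'an, and Zhao~\cite{MTZ}. They gave
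an updating algorithm which improves on the order of magnitude of the upper bound
known before, and they proved the first lower bound for the problem. They did not
decide~(\ref{eq:strong}), and we know of no later work that does.

The case of one term is the problem of Boolean functions with few zeros, studied by
Zhuravlev and Kogan~\cite{ZK}, \cite{Kogan}; see also~\cite{GM}, \cite{MTZ}.
Kogan's lower bound for almost all such functions implies, for $r$ at most
polynomial in $n$, that
\begin{equation}
\label{eq:Kogan}
\X(n,1,r)\ge nr/(\log n)^{O(1)} .
\end{equation}
Hence no improvement for a single term can lower the exponent
in~(\ref{eq:product}). The savings in Table~\ref{tab:summary} come from the overlaps
between terms.

Section~\ref{sec:explicit} contains the explicit construction, and
Section~\ref{sec:general} a randomized variant of it for arbitrary $m$ and $r$. The
updating algorithm and the bounds in Table~\ref{tab:summary} are given in
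Section~\ref{sec:polynomial}. Section~\ref{sec:discussion} lists what is left open.

\subsection{Two simple observations}
\label{sec:simple}

The first observation is well known, and it implies~(\ref{eq:product}).

\begin{lemma}
\label{lem:prefix}
If $C\subseteq\B^n$ is a subcube and $\emptyset\ne A\subseteq C$, then
$\D(C\setminus A)\le n|A|$.
\end{lemma}

\begin{proof}
For $y\in C\setminus A$, take the shortest prefix of $y$ that is not a prefix of any
word in $A$. It is obtained from a nonempty prefix of a word in $A$ by flipping the
last entry, so at most $n|A|$ prefixes arise in this way. The words in $C$ that start
with such a prefix form a subcube that avoids~$A$.
\end{proof}

The second observation concerns the formulas used in all our lower bounds. Let $N$,
$w$, and $a$ be positive integers with $a<N$, and regard a word in $\B^{Nw}$ as a
list of $N$ \emph{blocks} of length $w$. A word is \emph{sparse} if each of its blocks
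is either all-zero or a unit vector. For $J\subseteq[N]$ of size $a$, let $C_J$ be the
subcube of all words whose blocks indexed by $J$ are all-zero. Let $P_J$ be the set of
sparse words whose all-zero blocks are exactly those indexed by $J$; thus
$|P_J|=w^{N-a}$. Given a family $\J$ of $a$-subsets of $[N]$, we put
\[
S_\J=\bigcup_{J\in\J}C_J ,
\]
so that $\D(S_\J)\le|\J|$. After complementing all variables, this is a monotone DNF.

\begin{lemma}
\label{lem:private}
Let $J\in\J$ and let $\tau\subseteq S_\J$ be a subcube that meets $P_J$.
\begin{itemize}
\item[(a)]
We have $\tau\subseteq C_J$. In particular, $\tau$ does not meet $P_{J'}$ for any
other $J'\in\J$.
\item[(b)]
Each block of the word $\tau$ contains at most one $1$. If $\tau$ contains $\ell$
ones in total, then
\[
|\tau\cap P_J|\le w^{-\ell}|P_J| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Pick $y\in\tau\cap P_J$ and let $z$ be obtained from $\tau$ by changing each $*$ into
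a $1$. Then $z\in C_I$ for some $I\in\J$, and therefore $\tau\subseteq C_I$. From
$y\in C_I$ we get $I\subseteq J$, and so $I=J$. Since $C_J$ is disjoint from $P_{J'}$
for $J'\ne J$, this proves~(a).

The ones of $\tau$ are among those of $y$, so they lie in distinct blocks outside $J$.
In each such block, only one of the $w$ unit vectors agrees with $\tau$. This
proves~(b).
\end{proof}

\section{The question of strong closure}
\label{sec:explicit}

We take as exceptions the sparse words of a fixed small Hamming weight. (Removing a
layer of the cube is a known way of making a single term expensive; see~\cite{GM}.)
Each such word lies in many of the subcubes $C_J$, and Lemma~\ref{lem:private}(a)
forces each of these subcubes to be updated on its own.

\begin{proposition}
\label{prop:layer}
Let $0\le j<N-a$ and let $A$ be the set of sparse words of weight $j$ in $S_\J$. Then
\[
|A|\le\binom{N}{j}w^j
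\qquad\textrm{and}\qquad
\D(S_\J\setminus A)\ge|\J|\cdot w^{j+1} .
\]
\end{proposition}

\begin{proof}
The first bound is the number of all sparse words of weight $j$. For the second, fix
$J\in\J$. The words in $P_J$ have weight $N-a>j$, so $P_J\subseteq S_\J\setminus A$.

Let $\tau\subseteq S_\J\setminus A$ be a subcube that contains some $y\in P_J$. We
claim that the word $\tau$ has at least $j+1$ ones. Otherwise, choose $j$ of the ones
of $y$, including all the ones of $\tau$, and change the remaining ones of $y$ into
zeros. Only entries at which $\tau$ has a $*$ are changed, so the resulting word lies
in $\tau$. It is a sparse word of weight $j$ in $S_\J$, contradicting
$\tau\cap A=\emptyset$.

By Lemma~\ref{lem:private}(b), at least $w^{j+1}$ subcubes of $S_\J\setminus A$ are
needed to cover $P_J$. By Lemma~\ref{lem:private}(a), no subcube is counted for two
different sets $J$.
\end{proof}

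\begin{theorem}
\label{thm:closure}
For every $0<\varepsilon<1$ and all polynomials $p_1$ and $p_2$, there are infinitely
many triples $(n,m,r)$ with $m,r\le2^n$ such that
\begin{equation}
\label{eq:violate}
\X(n,m,r)>p_1(n,m)+p_2(n)\cdot m^{1-\varepsilon}\,r .
\end{equation}
In particular, DNFs are not strongly polynomially closed under exception lists,
regardless of the running time of the update.
\end{theorem}

\begin{proof}
Fix an integer $c\ge1$ which is at least the degree of $p_1$, fix an integer $d\ge2$
such that $2ed\le2^{\varepsilon d/2}$, and let $w=4^{cd}$. For $k\ge1$, apply
Proposition~\ref{prop:layer} with $N=2dk$, $a=dk$, and $j=k$, taking $\J$ to consist
of all $a$-subsets of $[N]$. For
\[
n=2dkw,\qquad m=\binom{2dk}{dk},\qquad r=\binom{2dk}{k}w^k ,
\]
we get $\X(n,m,r)\ge mw^{k+1}$. Both $m$ and $r$ are at most $2^n$.

From $2^{dk}\le m\le4^{dk}$ we obtain
\[
m^c\le w^k
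\qquad\textrm{and}\qquad
r\le(2ed)^kw^k\le m^{\varepsilon/2}w^k .
\]
Since $n=O(k)$, the right-hand side of~(\ref{eq:violate}) is at most
$k^{O(1)}m^{1-\varepsilon/2}w^k$. As $m$ grows exponentially in $k$, this is less
than $mw^{k+1}$ for all large $k$.

Finally, $\log m$ and $\log r$ are at most $n$ for these triples, so~(\ref{eq:strong})
cannot hold for any choice of polynomials.
\end{proof}

The same construction gives the lower bounds in Table~\ref{tab:summary}, through the
next statement. For $j=0$, we read $r^{1/j}$ as $\infty$.

\begin{proposition}
\label{prop:explicit}
For all positive integers $n$, $m$, $r$ and every integer $j\ge0$,
\[
\X(n,m,r)\ge m\cdot
\left\lfloor\frac{\min\{n,r^{1/j}\}}{2(\lceil\log m\rceil+j+1)}\right\rfloor^{j+1} .
\]
\end{proposition}

\begin{proof}
Let $a=\lceil\log m\rceil+j+1$, $N=2a$, and
$w=\lfloor\min\{n,r^{1/j}\}/N\rfloor$; we may assume that $w\ge1$. Since
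$\binom{N}{a}\ge2^a\ge m$, there is a family $\J$ of size $m$. We also have $j<N-a$,
$Nw\le n$, and $\binom{N}{j}w^j\le(Nw)^j\le r$. The result now follows from
Proposition~\ref{prop:layer}.
\end{proof}

\section{The subexponential range}
\label{sec:general}

The bound in Proposition~\ref{prop:layer} can fall short of $|\J|\cdot|A|$ by a factor
of order $\binom{N}{j}/w$, which is large when $j$ is. To handle all ratios between
$\log m$ and $\log r$ at once, we choose the exceptions at random among the sparse
words. The sampling step is the usual union bound over a finite class, as
in~\cite{BEHW}.

\begin{proposition}
\label{prop:random}
Let $mr\ge2$ and let $w\ge2$ be an integer such that $n\ge4w^2\log(mr)$. Then
\[
\X(n,m,r)\ge\frac{(mr)^{1-1/\log w}}{64\,w^2\log(mr)} .
\]
\end{proposition}

\begin{proof}
Let
\[
a=\lfloor\log_wm\rfloor+1,\qquad b=\lfloor\log_wr\rfloor+1,\qquad
N=aw+b+1,\qquad n_0=Nw .
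\]
From $a+b\le\log(mr)/\log w+2$ we get
\begin{equation}
\label{eq:parameters}
2^{a+b}\le4(mr)^{1/\log w}
\qquad\textrm{and}\qquad
n_0\le w^2(a+b+1)\le4w^2\log(mr)\le n .
\end{equation}
Since $\binom{N}{a}\ge(N/a)^a\ge w^a>m$, we can fix a family $\J$ of size $m$. Note
also that $|P_J|\ge w^{b+1}>2r$.

Let $\nu$ be the distribution on $\B^{n_0}$ under which the blocks are independent,
each being all-zero with probability $1/2$ and a uniformly random unit vector
otherwise. Put $\delta=2^{a+b+1}n_0/r$, and call a subcube $\tau\subseteq S_\J$
\emph{large} if $|\tau\cap P_J|\ge\delta|P_J|$ for some $J\in\J$. We claim that
\begin{equation}
\label{eq:large}
\nu(\tau)\ge2n_0/r\qquad\textrm{for every large $\tau$.}
\end{equation}

To see this, fix such $\tau$ and $J$. For $i\notin J$, let $\pi_i$ be the fraction of
unit vectors that agree with block $i$ of $\tau$, so that
$\prod_{i\notin J}\pi_i\ge\delta$. By Lemma~\ref{lem:private}, there are three kinds
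of blocks.
\begin{itemize}
\item
If $i\in J$, then block $i$ of $\tau$ is all-zero, and a random block agrees with it
with probability $1/2$.
\item
If $i\notin J$ and block $i$ of $\tau$ contains a $1$, that probability is $\pi_i/2$.
There are at most $b$ such blocks, by Lemma~\ref{lem:private}(b) and the inequality
$\delta>1/r>w^{-b}$.
\item
If $i\notin J$ and block $i$ of $\tau$ contains no $1$, that probability is
$(1+\pi_i)/2\ge\pi_i$.
\end{itemize}
Multiplying gives $\nu(\tau)\ge2^{-a-b}\delta$, which is~(\ref{eq:large}).

Now draw $r$ independent samples from $\nu$. By~(\ref{eq:large}), the probability that
some large subcube contains none of them is at most $3^{n_0}e^{-2n_0}<1$. Fix samples
that meet every large subcube, and let $A$ consist of those that lie in $S_\J$. No
subcube of $S_\J\setminus A$ is large, whereas more than half of each $P_J$ lies in
$S_\J\setminus A$. Covering $P_J\setminus A$ therefore takes at least $1/(2\delta)$
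subcubes. By Lemma~\ref{lem:private}(a),
\[
\D(S_\J\setminus A)\ge\frac{m}{2\delta}=\frac{mr}{4n_0\,2^{a+b}} ,
\]
and the result follows from~(\ref{eq:parameters}).
\end{proof}

\begin{theorem}
\label{thm:general}
If $mr\to\infty$ and $\log(mr)=o(n)$, then
\[
\X(n,m,r)\ge(mr)^{1-o(1)} .
\]
If, in addition, $\log n=o(\log(mr))$, then $\X(n,m,r)=(mr)^{1+o(1)}$.
\end{theorem}

\begin{proof}
Write $L=\log(mr)$ and apply Proposition~\ref{prop:random} with
$w=\bigl\lfloor\min\{L,\sqrt{n/(4L)}\}\bigr\rfloor$. Then $w\to\infty$ and
$64w^2L\le64L^3=(mr)^{o(1)}$. The second statement follows from the first
and~(\ref{eq:product}).
\end{proof}

\section{The polynomial range}
\label{sec:polynomial}

In this section we present the updating algorithm. When a term is updated, the points
that lie in earlier terms can be ignored. We select a few earlier terms that contain
many of its exceptions, and we record for each point where it first violates each of
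them. This replaces long binary words by short words over a large alphabet, for which
we need two lemmas.

Let $\Sigma=\{0\}\cup[n]$ and let $t$ be a positive integer. A \emph{cylinder} is a
subset of $\Sigma^t$ obtained by fixing some of the coordinates and leaving the others
free. The intersection of two cylinders is a cylinder or is empty; empty sets are
discarded throughout.

\begin{lemma}
\label{lem:narrow}
Let $\emptyset\ne F\subseteq\Sigma^t$ and let
$H=H_1\times\cdots\times H_t\subseteq\Sigma^t$, where $|H_s|\le\theta$ for every $s$.
Then $H\setminus F$ can be covered by at most
\[
\theta\,\bigl(2|F|+t\,|F\cap H|\bigr)
\]
cylinders, each disjoint from $F$.
\end{lemma}

\begin{proof}
We grow a tree of cylinders from the root $\Sigma^t$. A node $Z$ is a leaf if
$Z\cap F=\emptyset$ or if $Z$ has no free coordinate. Otherwise $Z$ is internal: we
pick a free coordinate $s$ and create one child for each $h\in H_s$, by fixing that
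coordinate to $h$. If possible, we pick $s$ so that no child contains all of
$Z\cap F$, and we then call $Z$ \emph{splitting}.

The sets $Z\cap F$, for splitting nodes $Z$, are nonempty and distinct, and any two
of them are nested or disjoint. Hence there are fewer than $2|F|$ splitting nodes.

Suppose that an internal node $Z$ is not splitting. Then at each free coordinate $s$,
all words in $Z\cap F$ have the same entry, and that entry is in $H_s$. The same holds
at the fixed coordinates, so $Z\cap F$ is a single word of $H$. A word lies in at most
$t$ internal nodes, so there are at most $t|F\cap H|$ such nodes.

The root is internal, and each internal node has at most $\theta$ children. The number
of leaves is therefore within the stated bound. Each word in $H\setminus F$ lies in
some leaf, and that leaf is disjoint from $F$.
\end{proof}

Applied with $H=[n]^t$, Lemma~\ref{lem:narrow} charges at least $n$ cylinders to each
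word of $F$. The next lemma replaces this factor $n$ by $r^{1/j}$, by treating rare
symbols separately.

\begin{lemma}
\label{lem:cylinders}
Let $E\subseteq\Sigma^t$ satisfy $|E|\le r$, and let $u=|E\cap[n]^t|$. For every
integer $j\ge1$, the set $[n]^t\setminus E$ can be covered by at most
\[
(tn)^j+j\,t^{j-1}r^{1/j}(2r+tu)
\]
cylinders, each disjoint from $E$.
\end{lemma}

\begin{proof}
Let $\theta=r^{1/j}$. We again grow a tree of cylinders from the root $\Sigma^t$, but
now siblings may overlap. For a node $Z$, write $F=Z\cap E$. If $F=\emptyset$, then
$Z$ is a leaf. Otherwise $Z$ is internal, and for $s\in[t]$ we let
\[
H_s=\bigl\{h\in[n]\,:\,
\textrm{at least $|F|/\theta$ words in $F$ have $h$ at coordinate $s$}\bigr\} .
\]
Clearly, $|H_s|\le\theta$. The children of $Z$ are the cylinders
$\{v\in Z:v_s=h\}$, for $s\in[t]$ and $h\in[n]\setminus H_s$. Each of them contains
fewer than $|F|/\theta$ words of $E$. A node at depth $j$ thus contains fewer than
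$r/\theta^j=1$ such words and is a leaf. It follows that there are at most $(tn)^j$
leaves.

Our cover consists of all the leaves and, for each internal node $Z$, the
intersections with $Z$ of the cylinders that Lemma~\ref{lem:narrow} provides for $F$
and $H=H_1\times\cdots\times H_t$. All these cylinders are disjoint from $E$.

Given $v\in[n]^t\setminus E$, let $Z$ be a deepest node that contains $v$. If $Z$ is a
leaf, then $v$ is covered. Otherwise, no child of $Z$ contains $v$, which means that
$v\in H\setminus F$; so $v$ is covered in this case too.

It remains to count the cylinders that come from internal nodes. A word lies in at
most $t$ children of any node, hence in at most $t^i$ nodes at depth $i$. Also,
$F\cap H\subseteq Z\cap E\cap[n]^t$. The internal nodes at depth $i$ therefore
contribute at most $t^i\theta(2r+tu)$ cylinders. Summing over $0\le i<j$ completes the
proof.
\end{proof}

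We can now state the upper bound.

\begin{proposition}
\label{prop:upper}
Let $j\ge1$ and $K\in[m]$ be integers, and let $T=K(1+\ln r)$. Then
\begin{equation}
\label{eq:upper}
\X(n,m,r)\le m\left((Tn)^j+j\,(5+3\ln r)\,T^{j-1}r^{1+1/j}+\frac{3nr}{K}\right).
\end{equation}
For fixed $j$, an updated DNF of at most this size can be computed in time polynomial
in $n$, $m$, and $r$.
\end{proposition}

\begin{proof}
Let $S=C_1\cup\cdots\cup C_m$, where the $C_i$ are subcubes (not necessarily
distinct), and let $A\subseteq S$ have size at most $r$.

\emph{Step 1: selecting earlier terms.}
For each $i\in[m]$, start with $R=A\cap C_i$. As long as $R\ne\emptyset$ and some
$k<i$ satisfies $|R\cap C_k|\ge|R|/K$, declare $C_k$ a \emph{companion} of $C_i$ and
replace $R$ by $R\setminus C_k$. Let $t_i$ be the number of companions and let $R_i$
be the final set $R$. Each replacement multiplies $|R|$ by at most $e^{-1/K}$, and $R$
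is nonempty before the last one, so
\[
t_i\le1+K\ln r\le T .
\]

Next we bound $\Lambda=\sum_i|R_i|$, by the Cauchy--Schwarz argument of Corr\'adi's
lemma (see~\cite[Ch.~2]{Jukna}). For $k<i$ we have $R_k\subseteq C_k$, so the stopping
rule gives $|R_i\cap R_k|\le|R_i|/K$. If $d(x)$ is the number of sets $R_i$ that
contain $x$, then
\[
\frac{\Lambda^2}{r}\le\sum_{x\in A}d(x)^2
=\Lambda+2\sum_{k<i}|R_i\cap R_k|\le\Lambda+\frac{2m\Lambda}{K} .
\]
Since $K\le m$, we conclude that
\begin{equation}
\label{eq:leftover}
\Lambda\le3mr/K .
\end{equation}

\emph{Step 2: updating one term.}
Let $U_i$ be the set of points of $C_i\setminus A$ that lie in no companion of $C_i$.
We show that $U_i$ can be covered by at most
\begin{equation}
\label{eq:oneterm}
(Tn)^j+j\,T^{j-1}r^{1/j}\bigl(2r+T|R_i|\bigr)+n|R_i|
\end{equation}
subcubes of $C_i\setminus A$. If $t_i=0$, then $R_i=A\cap C_i$, and
$\max\{1,n|R_i|\}$ subcubes suffice by Lemma~\ref{lem:prefix}. Assume, then, that
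$t=t_i\ge1$.

Define $\sigma:C_i\to\Sigma^t$ as follows. Entry $s$ of $\sigma(y)$ is $0$ if $y$ lies
in the $s$th companion; otherwise, it is the first position in $[n]$ at which $y$
disagrees with a non-$*$ entry of that companion. Prescribing an entry of $\sigma(y)$
amounts to prescribing some entries of $y$, or is impossible. Hence the preimage of a
cylinder under $\sigma$ is a subcube of $C_i$ or is empty.

Let $E=\sigma(A\cap C_i)$. A point $y\in C_i$ satisfies $\sigma(y)\in[n]^t$ exactly
when it lies in no companion. Thus $\sigma(U_i)\subseteq[n]^t$, and the exceptions
that are mapped into $[n]^t$ are exactly those in $R_i$. In particular,
$|E\cap[n]^t|\le|R_i|$. We cover the points $y\in U_i$ in two ways.
\begin{itemize}
\item
The points with $\sigma(y)\notin E$ are covered by the preimages of the cylinders of
Lemma~\ref{lem:cylinders}. These preimages avoid $A$, and their number is at most the
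sum of the first two terms in~(\ref{eq:oneterm}).
\item
The other points lie in the disjoint subcubes $\sigma^{-1}(v)$, for
$v\in E\cap[n]^t$. Each of these subcubes contains at least one exception, and all
their exceptions are in $R_i$. Applying Lemma~\ref{lem:prefix} to each of them
produces at most $n|R_i|$ subcubes in total.
\end{itemize}

\emph{Step 3: combining the terms.}
Each $y\in S\setminus A$ belongs to $U_i$ for the smallest $i$ such that $y\in C_i$.
The union of all the subcubes from Step~2 is therefore exactly $S\setminus A$.
Summing~(\ref{eq:oneterm}) over $i$, their number is at most
\[
m(Tn)^j+j\,T^{j-1}r^{1/j}(2mr+T\Lambda)+n\Lambda .
\]
By~(\ref{eq:leftover}) we have $T\Lambda\le3mr(1+\ln r)$ and $n\Lambda\le3mnr/K$,
which gives~(\ref{eq:upper}).

For fixed $j$, the trees in Lemmas~\ref{lem:narrow} and~\ref{lem:cylinders} have
polynomial size, and every choice in the construction is made by counting exceptions
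or their images. The running time is therefore polynomial.
\end{proof}

Combining Propositions~\ref{prop:explicit} and~\ref{prop:upper} yields the entries of
Table~\ref{tab:summary}.

\begin{theorem}
\label{thm:polynomial}
Fix $\mu>0$ and $\rho\ge0$, and let $m=n^{\mu+o(1)}$ and $r=n^{\rho+o(1)}$ as
$n\to\infty$.
\begin{itemize}
\item[(a)]
If $\rho$ is an integer, then $\X(n,m,r)=n^{\mu+1+\rho+o(1)}$.
\item[(b)]
If $\rho$ is not an integer, let $j=\lceil\rho\rceil$ and
\[
\kappa=\min\left\{\mu,\ \frac{\rho+1-j}{j+1},\ \frac{j-\rho}{j^2}\right\}>0 .
\]
Then
\[
n^{\mu+\max\{j,\;\rho+\rho/j\}-o(1)}\le\X(n,m,r)\le n^{\mu+1+\rho-\kappa+o(1)} .
\]
\item[(c)]
If $2/3\le\rho<1$ and $\mu\ge1-\rho$, then $\X(n,m,r)=n^{\mu+2\rho+o(1)}$.
\end{itemize}
In particular, $\X(n,m,r)=(mnr)^{1-o(1)}$ if and only if $\rho$ is an integer.
\end{theorem}

\begin{proof}
For fixed $j$, the denominator in Proposition~\ref{prop:explicit} is $O(\log n)$.
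Taking $j=\rho$ there gives the lower bound in~(a); the upper bound
is~(\ref{eq:product}). Taking $\lceil\rho\rceil-1$ and $\lceil\rho\rceil$ in turn
gives the two lower bounds in~(b).

For the upper bound in~(b), apply Proposition~\ref{prop:upper} with
$K=\min\{m,\lfloor n^\kappa\rfloor\}$. Since $\kappa\le\mu$, both $K$ and $T$ are
$n^{\kappa+o(1)}$. Up to $o(1)$, the three summands in the parentheses
in~(\ref{eq:upper}) have the exponents
\[
j(1+\kappa),\qquad(j-1)\kappa+\rho+\frac{\rho}{j},\qquad1+\rho-\kappa .
\]
The first is at most the third because $(j+1)\kappa\le\rho+1-j$, and the second is at
most the third because $j^2\kappa\le j-\rho$.

In~(c) we have $j=1$ and $\kappa=\min\{\mu,\rho/2,1-\rho\}=1-\rho$, so both bounds
in~(b) have the exponent $\mu+2\rho$.
\end{proof}

\begin{remark}
When $\mu$ is so small that $\kappa=\mu$, the upper bound in part~(b) is
$n^{1+\rho+o(1)}$, which matches~(\ref{eq:Kogan}). In that range, the worst case for
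$m$ terms exceeds the worst case for one term by a factor of only $n^{o(1)}$.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:closure} settles the question of strong closure, and
Theorems~\ref{thm:general} and~\ref{thm:polynomial} say when the exponent
in~(\ref{eq:product}) is attained. Two quantitative questions are not settled here.

First, for non-integer $\rho$ we have determined the exponent of $\X(n,m,r)$ only in
the cases covered by Theorem~\ref{thm:polynomial}(c) and by the remark that follows
it. For instance, when $r=\sqrt{n}$ and $\mu\ge1/3$, we know only that $\X(n,m,r)/m$
lies between $n^{1-o(1)}$ and $n^{5/4+o(1)}$.

Secondly, Proposition~\ref{prop:random} loses a factor $(mr)^{1/\log w}$. Taking
$w=\lfloor n^{1/3}\rfloor$ shows that~(\ref{eq:product}) is tight up to a factor
polynomial in $n$ whenever $mr\le n^{O(\log n)}$. We do not know whether this remains
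true for larger parameters, such as $m=r=2^{\sqrt{n}}$.

\end{document}
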